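# Computing Clique-Width Exactly

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an algorithm that decides whether an $n$-vertex graph has clique-width at most $k$, and if so finds a $k$-expression, in time $2^n\cdot n^{O(k)}$. This improves on the $(2k+1)^n\cdot n^{O(1)}$ time algorithm of Wahlström [Theory Comput. Syst., 2011]. It extends the range in which clique-width can be computed in single-exponential time from constant width to width $O(n/\log n)$. We also show that an algorithm for general graphs running in time $2^{O(n)}$, or in time $2^{o(n\log n)}$, would give the same bound for every problem that a nondeterministic word RAM solves in linear time. If exhaustive search is optimal for such machines up to a constant factor in the exponent, then clique-width has no single-exponential algorithm, and $n/\log n$ is the exact order of the width up to which one exists.

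## 1 Introduction

This paper determines, up to a complexity assumption, for which widths the clique-width of a graph can be computed in single-exponential time. The *clique-width* of a graph $G$, denoted by $\mathrm{cw}(G)$, is the least number of labels with which $G$ can be built from labeled vertices by disjoint unions, relabelings, and joins between label classes [8, 11]. Many hard problems become tractable once such a construction with few labels is available [10], so the problem of finding one has been studied extensively.

Fellows et al. [13] showed that deciding whether $\mathrm{cw}(G)\le k$ is NP-complete. The problem is polynomial-time solvable for $k\le 3$ [7], while Balabán [2] recently proved it NP-complete for $k=92$. Kwon [19] gave a fixed-parameter $2$-approximation.

Several relatives of clique-width can be computed exactly in time $2^{O(n)}$. Oum [23] computes rank-width in time $2^n n^{O(1)}$, and Müller and Urner [21] compute NLC-width in time $3^n n^{O(1)}$. For these measures, the cost of a step depends only on the two vertex sets being united. For clique-width it also depends on how these sets have been labeled. Indeed, choosing the labels optimally is NP-hard even when the tree of unions is prescribed [21]. To the best of our knowledge, the fastest exact algorithm so far is that of Wahlström [26], with running time $(2k+1)^n n^{O(1)}$. It is single-exponential only for constant $k$, and it has remained open whether clique-width can be computed in time $2^{O(n)}$.

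Our first result is an algorithm with running time $2^n\cdot n^{O(k)}$ (Theorem 3.6). It computes the clique-width in time $(2+o(1))^n$ on graphs of clique-width $o(n/\log n)$, and in time $2^{O(n)}$ on graphs of clique-width $O(n/\log n)$.

Our second result concerns the remaining graphs. We reduce any computation of $O(m)$ steps on a nondeterministic word RAM to $2^{o(m)}$ instances of Clique-Width with $O(m)$ vertices each (Theorem 4.4). Such a computation may guess $\Theta(m\log m)$ bits. Hence, unless all of these computations can be simulated in deterministic time $2^{o(m\log m)}$, the factor $n^{O(k)}$ in our algorithm cannot be replaced by $n^{o(k)}$, and single-exponential time cannot be achieved beyond width $O(n/\log n)$.

**The Hardness Assumption.** Lower bounds of the form $2^{\Omega(n\log n)}$, such as that of Cygan et al. [12] for Subgraph Isomorphism, have usually been based on the Exponential Time Hypothesis. Recent preprints report its refutation [6, 20, 22], and a subexponential simulation of nondeterministic Turing machines has followed [25]. We therefore start from random access machines. The algorithms of [6, 22] save a factor of roughly $\sqrt{\log n}$ in the exponent, whereas the standard translation of $m$ word RAM steps into a formula uses on the order of $m\log^2 m$ variables. Combining the two does not beat exhaustive search, and we know of no other method that does.

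Our algorithm and our reduction are unconditional. The resulting lower bound is conditional, and its assumption is stronger and less tested than $\mathsf P\neq\mathsf{NP}$.

**Sketch of the algorithm.** We use dynamic programming over vertex subsets, but we do not store the labeling of a subset. We describe each label class by a *type* that includes a *demand* referring to the rest of the graph, a technique used by Jaffke, Lima, and Lokshtanov [18] for color classes in $b$-Coloring. Here, the members of a class matter whenever its label is also in use on the other side of a union. This may happen many times, but we show that it suffices to verify the first occasion against all members. The demand is one vertex representing that occasion, so a class is described by $O(\log n)$ bits.

**Sketch of the reduction.** We encode a computation as a sparse constraint system with indirect addressing, and encode this system in the labelings of just two consecutive unions. We cannot afford a vertex for every possible value of a variable. Instead we guess how often each value is used, as in the reduction to Subgraph Isomorphism in [12], and let the labelings distribute the values. Finally, we add linearly many vertices with pseudorandom adjacencies, which force every expression within the budget to end with these two unions.

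## 2 Preliminaries

**Graphs.** Graphs are finite and simple, and $N(v)$ is the set of neighbors of a vertex $v$. A vertex set $K$ is *complete* to a vertex set $L$ if every vertex of $K$ is adjacent to every vertex of $L$. In particular, such sets are disjoint. We write $[q]=\{1,\dots,q\}$. For a partition $\mathcal P$, we denote by $\mathcal P(v)$ the part containing $v$.

**Nondeterministic Linear Time.** On an input of $m$ words, a *nondeterministic word RAM* works with words of $\Theta(\log m)$ bits. It has constantly many registers and a memory addressed by words, which initially holds the input followed by zeros. In one step it can add, subtract, multiply, apply a bitwise Boolean operation, compare and jump, load, store, or guess a word. We write $\mathsf{NLIN}$ for the class of problems accepted by such machines in $O(m)$ steps; see Grandjean [15] for this notion of linear time. One example is Graph Homomorphism, where $m$ is the total number of vertices and edges of the two graphs. Exhaustive search solves every problem in $\mathsf{NLIN}$ in time $2^{O(m\log m)}$.

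**Hypothesis (NLIN Hypothesis).** *Some problem in $\mathsf{NLIN}$ has no deterministic algorithm with running time $2^{o(m\log m)}$.*

### 2.1 Clique-Width and Derivations

A *$k$-expression* builds a graph with vertex labels from $[k]$ using four operations: creating a labeled vertex, taking a disjoint union, adding all edges between two distinct labels (a *join*), and changing one label into another. The clique-width of $G$ is the least $k$ for which some $k$-expression builds $G$.

> **Clique-Width**
> *Input:* A graph $G$ on $n$ vertices and an integer $k\le n$.
> *Question:* Is $\mathrm{cw}(G)\le k$?

We work with a description by nested partitions. Such descriptions are due to Courcelle et al. [9] and to Heule and Szeider [17]. We include a proof of the version we need.

**Definition 2.1 (Derivation).** Let $X$ and $Y$ be disjoint vertex sets. A partition $\mathcal P$ of $X\cup Y$ is *valid for $(X,Y)$* if $\mathcal P(u)$ is complete to $\mathcal P(v)$ for every edge $uv$ with $u\in X$ and $v\in Y$.

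A *derivation* of $G$ consists of a rooted full binary tree with leaf set $V(G)$ and, for each node $t$, a partition $\mathcal P_t$ of the set $V_t$ of leaves in the subtree of $t$. For each node $t$ with children $r$ and $r'$, we require that

1. each part of $\mathcal P_r$ and of $\mathcal P_{r'}$ is contained in a part of $\mathcal P_t$, and
2. $\mathcal P_t$ is valid for $(V_r,V_{r'})$.

The *width* of the derivation is $\max_t|\mathcal P_t|$.

**Lemma 2.2.** *A graph has clique-width at most $k$ if and only if it has a derivation of width at most $k$. Such a derivation can be turned into a $k$-expression in polynomial time.*

*Proof.* Given a $k$-expression, take the tree of its unions and vertex creations. Let $\mathcal P_t$ consist of the nonempty label classes immediately after the operation $t$. Label classes are never split, which gives the first condition. An edge $uv$ between the two sides of a union $t$ is added by a later join. The two classes of that join contain $\mathcal P_t(u)$ and $\mathcal P_t(v)$, which gives the second condition.

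Conversely, we construct bottom-up an expression for $G[V_t]$ whose label classes are the parts of $\mathcal P_t$. Assign distinct labels to these parts. In the expression of each child, merge the classes that lie in a common part of $\mathcal P_t$. Then permute the label names throughout that expression so that they agree with the assignment. Take the union, and join two parts whenever they contain the ends of an edge between the two sides. This adds all missing edges, and by validity it adds only edges of $G$. ∎

**Observation 2.3.** *Let $r$ be a child of a node $t$ in a derivation. If $u\in V_r$ and $u'\in\mathcal P_t(u)$, then $N(u)\setminus V_r\subseteq N(u')$.*

Indeed, let $z\in N(u)\setminus V_r$. The lowest common ancestor of $u$ and $z$ is $t$ or an ancestor of $t$. At that node, the part of $u$ contains $u'$ and is complete to the part of $z$.

## 3 An Exact Algorithm

In this section we show how to solve Clique-Width in time $2^n\cdot n^{O(k)}$. We fix an instance $(G,k)$ with $n\ge 2$. All neighborhoods are taken in $G$.

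### 3.1 Outline of the Algorithm

The partial solutions are derivations of induced subgraphs $G[X]$. Let $K$ be a part at the root of such a derivation. If the derivation can be extended to $G$, then all vertices of $K$ have the same neighbors outside of $X$. These neighbors are described by one *representative* of $K$.

The representative alone is not enough. Suppose that at a later union, $K$ lies in the same part as a vertex $d$ from the other side. By Observation 2.3, $K$ must then be complete to $N(d)\cap X$, and this depends on all members of $K$. We therefore guess the first such vertex $d$ in advance, and verify the condition while $K$ is being formed. Any later such vertex $d'$ has to satisfy $N(d')\cap X\subseteq N(d)$. This can be tested without knowing $K$, and it implies that $K$ is complete to $N(d')\cap X$.

### 3.2 Types and Signatures

Let $\bot$ be a new symbol, and let $N(\bot)=\emptyset$.

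**Definition 3.1 (Type).** A *type* is a pair $(v,d)$ of a *representative* $v\in V(G)$ and a *demand* $d\in V(G)\cup\{\bot\}$. For $K\subseteq X\subseteq V(G)$, we say that *$K$ has type $(v,d)$ in $X$* if $v\in K$ and every $u\in K$ satisfies
$$N(u)\setminus X=N(v)\setminus X\qquad\text{and}\qquad N(d)\cap X\subseteq N(u).$$

A set may have several types, or none.

**Definition 3.2 (Signature).** A *signature* is a set of at most $k$ types with distinct representatives. It *represents* a partition $\mathcal P$ of $X$ if there is a bijection between its types and the parts of $\mathcal P$ such that each part has the corresponding type in $X$. A signature is *feasible for $X$* if it represents the root partition of some derivation of $G[X]$ of width at most $k$.

There are at most $(n^2+n+1)^k$ signatures.

### 3.3 Compatibility

We now describe a union on the level of signatures. Let $\sigma,\sigma_1,\sigma_2$ be signatures, and let $\pi$ be a map from the disjoint union of $\sigma_1$ and $\sigma_2$ to $\sigma$. For $\tau\in\sigma$, let $R_i(\tau)$ be the set of representatives of the types of $\sigma_i$ that are mapped to $\tau$, and let $R(\tau)=R_1(\tau)\cup R_2(\tau)$. We call $\tau$ *shared* if both $R_1(\tau)$ and $R_2(\tau)$ are nonempty.

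**Definition 3.3 (Merge pattern).** The tuple $(\sigma,\sigma_1,\sigma_2,\pi)$ is a *merge pattern* if the following hold for all $\tau=(v,d)\in\sigma$ and all $\tau'\in\sigma$.

- **(M1)** $v\in R(\tau)$.
- **(M2)** If $\tau$ is not shared, then every type mapped to $\tau$ has demand $d$. If $\tau$ is shared, then for $i\in\{1,2\}$, every type of $\sigma_i$ mapped to $\tau$ has its demand in $R_{3-i}(\tau)$.
- **(M3)** If there is an edge between $R_1(\tau)$ and $R_2(\tau')$, then $R(\tau)$ is complete to $R(\tau')$.

A set $Y\subseteq V(G)$ is *$i$-compatible* with the pattern if for all $\tau=(v,d)\in\sigma$ and all $u'\in R(\tau)$,

- **(C1)** $N(u)\setminus Y\subseteq N(u')$ for every $u\in R_i(\tau)$, and
- **(C2)** $N(d)\cap Y\subseteq N(u')$.

There are at most $(n^2+n+1)^{3k}k^{2k}=n^{O(k)}$ merge patterns, and each condition can be tested in polynomial time.

### 3.4 Merging and Splitting Derivations

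#### 3.4.1 Bottom to Top

**Lemma 3.4.** *Let $(\sigma,\sigma_1,\sigma_2,\pi)$ be a merge pattern, and let $X_1,X_2$ be disjoint nonempty vertex sets. Suppose that for $i\in\{1,2\}$, the set $X_i$ is $i$-compatible and $\sigma_i$ is feasible for $X_i$. Then $\sigma$ is feasible for $X=X_1\cup X_2$.*

*Proof.* Take derivations witnessing the feasibility of $\sigma_1$ and $\sigma_2$, and attach them to a new root. For $\tau\in\sigma$, let $K_i(\tau)$ be the union of those parts at the root of the $i$-th derivation whose types are mapped to $\tau$. Let $K(\tau)=K_1(\tau)\cup K_2(\tau)$. By (M1) these sets are nonempty. They form a partition $\mathcal P$ of $X$ into at most $k$ parts, which we place at the new root.

**Claim 3.4.1.** *If $u\in K_i(\tau)$ and $u'\in K(\tau)$, then $N(u)\setminus X_i\subseteq N(u')$.*

*Proof.* By (C1), the vertices of $R_i(\tau)$ have the same set $S$ of neighbors outside of $X_i$. By Definition 3.1, so do all vertices of $K_i(\tau)$. This settles the case $u'\in K_i(\tau)$.

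Otherwise $\tau$ is shared, and $u'$ lies in a part of $X_{3-i}$ of some type $(v',d')$. By (M2) we have $d'\in R_i(\tau)$, so $S\cap X_{3-i}=N(d')\cap X_{3-i}\subseteq N(u')$. By (C1) we also have $S\setminus X\subseteq N(v')\setminus X=N(u')\setminus X$. ◁

**Claim 3.4.2.** *The partition $\mathcal P$ is valid for $(X_1,X_2)$.*

*Proof.* Let $u_1u_2$ be an edge with $u_1\in K_1(\tau)$ and $u_2\in K_2(\tau')$. Claim 3.4.1 applied to $u_1$ shows that $u_2$ is adjacent to all of $K_1(\tau)$. Applied to $u_2$, it then shows that $K_1(\tau)$ is complete to $K(\tau')$. Symmetrically, $K_2(\tau')$ is complete to $K(\tau)$.

It remains to show that $K_2(\tau)$ is complete to $K_1(\tau')$. A vertex of $X_1$ and a vertex of $X_2$ are adjacent exactly when the representatives of their parts in the two given root partitions are adjacent. The edge $u_1u_2$ therefore gives an edge between $R_1(\tau)$ and $R_2(\tau')$. By (M3), $R_2(\tau)$ is complete to $R_1(\tau')$, and hence $K_2(\tau)$ is complete to $K_1(\tau')$. ◁

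We have obtained a derivation of $G[X]$ of width at most $k$. We check that $K(\tau)$ has type $\tau=(v,d)$ in $X$. It contains $v$ by (M1), and its vertices have the same neighbors outside of $X$ by Claim 3.4.1.

Let $z\in N(d)\cap X$, and let $u\in K_i(\tau)$ lie in a part of type $(v',d')$. By (C2), $z$ is adjacent to all of $R(\tau)$. If $z\notin X_i$, then $z\in N(v')\setminus X_i\subseteq N(u)$. Now let $z\in X_i$. By (M2), either $d'=d$ or $d'\in R(\tau)$. In both cases $z\in N(d')\cap X_i\subseteq N(u)$. ∎

#### 3.4.2 Top to Bottom

**Lemma 3.5.** *Let $\sigma$ be feasible for $X$, where $|X|\ge2$. Then there are a merge pattern $(\sigma,\sigma_1,\sigma_2,\pi)$ and a partition $(X_1,X_2)$ of $X$ that satisfy the assumptions of Lemma 3.4.*

*Proof.* Take a derivation of $G[X]$ of width at most $k$ whose root partition $\mathcal P$ is represented by $\sigma$. Let $X_1,X_2$ be the vertex sets and $\mathcal P_1,\mathcal P_2$ the partitions at the children of the root. For $u\in X_i$ and $u'\in\mathcal P(u)$, we have
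$$N(u)\setminus X_i\subseteq N(u').\tag{1}$$
For neighbors in $X$ this follows from validity, and for neighbors outside of $X$ it follows from Definition 3.1.

Choose a representative in each part of $\mathcal P_1$ and $\mathcal P_2$, so that all representatives of $\sigma$ are chosen. This is possible because they lie in distinct parts. Consider a part $K\in\mathcal P_i$, and let $\tau=(v,d)\in\sigma$ be the type of the part of $\mathcal P$ containing $K$. If that part is contained in $X_i$, give $K$ the demand $d$. Otherwise, let the demand of $K$ be any chosen representative in that part which lies in $X_{3-i}$. In both cases, let $\pi$ map the resulting type to $\tau$. This defines $\sigma_1$, $\sigma_2$, and $\pi$.

By (1), the vertices of $K$ have the same neighbors outside of $X_i$. The demand of $K$ is met, in the first case because of the type $\tau$, and in the second case by (1) applied to the demand vertex. Thus $\sigma_i$ represents $\mathcal P_i$, and so it is feasible for $X_i$. Conditions (M1) and (M2) hold by construction, and (M3) holds because $\mathcal P$ is valid. Condition (C1) follows from (1), and (C2) holds because $\sigma$ represents $\mathcal P$. ∎

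### 3.5 The Algorithm

**Table entries.** For each nonempty $X\subseteq V(G)$ and each signature $\sigma$, we let $\mathrm{tab}[X,\sigma]=1$ if $\sigma$ is feasible for $X$, and $\mathrm{tab}[X,\sigma]=0$ otherwise. Every partition of $V(G)$ into at most $k$ parts is represented by a signature in which all demands are $\bot$. By Lemma 2.2, $\mathrm{cw}(G)\le k$ therefore holds if and only if $\mathrm{tab}[V(G),\sigma]=1$ for some $\sigma$.

**Single vertices.** We have $\mathrm{tab}[\{v\},\sigma]=1$ exactly when $\sigma=\{(v,d)\}$ for some $d$ with $v\notin N(d)$.

**Larger sets.** Let $j\ge 2$, and suppose that the entries of all sets of size less than $j$ are known. For each merge pattern $(\sigma,\sigma_1,\sigma_2,\pi)$, define $f_1,f_2\colon 2^{V(G)}\to\{0,1\}$ as follows. We let $f_i(Y)=1$ exactly when $1\le|Y|<j$, the set $Y$ is $i$-compatible, and $\mathrm{tab}[Y,\sigma_i]=1$. We compute
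$$(f_1*f_2)(X)=\sum_{Y\subseteq X}f_1(Y)\,f_2(X\setminus Y),$$
and set $\mathrm{tab}[X,\sigma]=1$ for each $X$ of size $j$ for which this sum is positive. The entries that no pattern sets to $1$ are $0$.

By Lemmas 3.4 and 3.5 and induction on $j$, all entries are computed correctly. The fast subset convolution of Björklund et al. [4] computes all values of $f_1*f_2$ in time $2^nn^{O(1)}$; Oum [23] uses it in the same way for rank-width. We perform one convolution for each size and each pattern, so $n^{O(k)}$ in total. A derivation can be recovered within the same time bound by trying all patterns and all bipartitions at each of its $n-1$ internal nodes. This proves the following theorem.

**Theorem 3.6.** *There is an algorithm that, given a graph $G$ on $n$ vertices and an integer $k$, runs in time $2^n\cdot n^{O(k)}$ and either outputs a $k$-expression of $G$ or correctly reports that $\mathrm{cw}(G)>k$.*

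Trying $k=1,2,\dots$ in turn yields an optimal expression in time $2^n\cdot n^{O(\mathrm{cw}(G))}$.

## 4 Hardness

In this section we reduce every problem in $\mathsf{NLIN}$ to Clique-Width. We pass through two intermediate problems, and each of the three steps increases the size by only a constant factor.

### 4.1 Constraints on Arrays

An *array* $X$ has cells $X[1],\dots,X[q]$, each of which takes a value in $[q]$. Under an assignment of values, the *entries* of $X$ are the pairs $(i,X[i])$. A *constraint* is a triple $e=(X_e,Y_e,R_e)$ of two arrays, not necessarily distinct, and a relation $R_e\subseteq[q]^2\times[q]^2$. It is *satisfied* if there are an entry $\varepsilon$ of $X_e$ and an entry $\varepsilon'$ of $Y_e$ with $(\varepsilon,\varepsilon')\in R_e$.

> **Array CSP**
> *Input:* An integer $q$, a set of arrays, and a list of constraints.
> *Question:* Is there an assignment that satisfies all constraints?

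An instance has *size at most $m$* if it has at most $m$ cells and constraints in total and $q\le m^{1/10}$. Any relation between the values of two given cells can be expressed by one constraint, by letting $R_e$ mention only their two indices. Thus Array CSP contains binary constraint satisfaction. It also allows an index to vary, which we use to simulate random access.

**Lemma 4.1.** *For every problem in $\mathsf{NLIN}$, an input of $m$ words can be transformed in polynomial time into an equivalent instance of Array CSP of size $O(m)$.*

*Proof.* We may assume that $m$ is large. Let $b$ be a power of two with $m^{1/40}/2<b\le m^{1/40}$. A *digit* is a variable with values in $\{0,\dots,b-1\}$, so a word consists of $O(1)$ digits. We first describe accepting computations by $O(m)$ digits and $O(m)$ conditions of two kinds.

- A *local condition* is an arbitrary relation on at most three digits.
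- A *lookup* states that $y=L[x]$, where $x$ and $y$ are digits and $L$ is a list of at most $b$ digits. It includes the requirement that $x$ is a position of $L$. Any two lists that we use will be equal or disjoint.

By schoolbook arithmetic, any fixed combination of word operations and comparisons can be verified with $O(1)$ local conditions and auxiliary digits.

By adding dummy steps and loads, we may assume that the machine makes exactly $T=O(m)$ steps, that each step accesses the memory once, and that $T+m$ is a power of two. We introduce digits for the registers and the program counter at each time. Each step also gets a *record*, which consists of the address, the time, the kind (load or store), and the value of its memory access. Another $m$ records describe stores that write the input before the first step. Local conditions verify the initial state, all steps, and acceptance, except for the correctness of the loaded values.

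We verify the loads by sorting, as in Gurevich and Shelah [16]. We introduce a second sequence of $T+m$ records and require it to be lexicographically increasing in (address, time). Each load in this sequence must have the value of the preceding record if that record has the same address, and the value $0$ otherwise. These are local conditions. It remains to ensure that the second sequence is a permutation of the first.

Write $T+m=n_1\cdots n_d$ with $d=O(1)$ and all $n_i\le b$. We use the rearrangeability of Clos–Beneš networks [3]: every permutation of $[n_1]\times\dots\times[n_d]$ is a composition of $2d-1$ permutations that change only the coordinates $1,2,\dots,d,\dots,2,1$, respectively. We introduce the $2d-2$ intermediate sequences of records. Each stage then consists of disjoint *switches*, each of which has to permute at most $b$ records.

In a switch, we give each output position $j$ a digit $x_j$ and each input position $i$ a digit $o_i$. Lookups state that output $j$ equals input $x_j$ digit by digit, and that $o_{x_j}=j$. The last condition makes $j\mapsto x_j$ injective. So the conditions of a switch can be met exactly when its outputs are a permutation of its inputs. In total we have used $O(m)$ digits and conditions.

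Finally, let $q=b^3\le m^{1/10}$. We create one cell for each digit, with a constraint restricting its range. We also create one cell for each condition, whose value encodes up to three digits. We pack the cells greedily into arrays without splitting any list, which takes $O(m)$ cells in total.

For a local condition, at most three constraints state that its cell encodes a permitted tuple that agrees with its digits. For a lookup $y=L[x]$, two constraints state that its cell encodes $(x,y)$. A third constraint relates the array of that cell to the array containing $L$. For each position $i$ of $L$ and each digit value $a$, it permits the pair of entries saying that the cell encodes $(i,a)$ and that $L[i]$ has value $a$. ∎

### 4.2 Two Unions

Let $F$ be a graph whose vertex set is partitioned into $A$, $B$, and $C$. A *$\kappa$-assembly* of $F$ is a pair $(\mathcal P,\mathcal Q)$ of partitions with at most $\kappa$ parts each, such that

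1. $\mathcal P$ is a partition of $A\cup B$ that is valid for $(A,B)$,
2. $\mathcal Q$ is a partition of $V(F)$ that is valid for $(A\cup B,C)$, and
3. each part of $\mathcal P$ is contained in a part of $\mathcal Q$.

> **Assembly**
> *Input:* A graph $F$, a partition $(A,B,C)$ of $V(F)$, and an integer $\kappa\ge\max\{|A|,|B|,|C|\}$.
> *Question:* Does $F$ have a $\kappa$-assembly?

**Lemma 4.2.** *Given an instance of Array CSP of size at most $m$, one can construct in time $2^{o(m)}$ a list of instances of Assembly, each with $\kappa=O(m)$, that contains a yes-instance if and only if the given instance is satisfiable.*

*Proof.* Let $s=\lceil m^{1/4}\rceil$. After adding at most $s$ unused arrays, we can index the arrays by $[\ell]\times[s]$ for some $\ell\ge1$. The array $(\psi,\gamma)$ has *row* $\psi$ and *column* $\gamma$. There are $\nu=\ell sq=O(m)$ cells.

For each cell $X[i]$ we add its *trivial constraint*
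$$\bigl(X,\ X,\ \{((i,d),(i,d)) : d\in[q]\}\bigr),$$
which is always satisfied. Let $\beta_0=2q^4+2s+4\nu$. We repeat constraints until their number $\mu$ satisfies $2\mu\ge\nu+\beta_0$. We still have $\mu=O(m)$.

A *tile* is a tuple $(\gamma,\varepsilon,\gamma',\varepsilon')$ with $\gamma,\gamma'\in[s]$ and $\varepsilon,\varepsilon'\in[q]^2$. A *token* is a tuple $(\psi,i,d)\in[\ell]\times[q]\times[q]$. A *census* consists of a multiset of $\mu$ tiles and a multiset of $\nu$ tokens, with exactly $s$ tokens of the form $(\psi,i,\cdot)$ for each pair $(\psi,i)$.

There are $s^2q^4+\ell q^2=O(m^{9/10})$ different tiles and tokens. Hence there are $2^{O(m^{9/10}\log m)}$ censuses. We construct one instance for each census, treating repeated tiles and tokens as distinct objects.

*Main vertices and tokens.* For each constraint or tile $x$, we create adjacent *main vertices* $a_x\in A$ and $b_x\in B$. For each constraint $e$ and each tile $f$, we add the edges $a_ea_f$ and $b_eb_f$. Each token is a vertex of $C$.

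We attach data to the main vertices. For a constraint $e$, the vertex $a_e$ has the row and column of $X_e$, and $b_e$ has those of $Y_e$. For a tile $f=(\gamma,\varepsilon,\gamma',\varepsilon')$, the vertex $b_f$ has column $\gamma$ and entry $\varepsilon$, and $a_f$ has column $\gamma'$ and entry $\varepsilon'$. A token $(\psi,i,d)$ *accepts* the main vertices of constraints that have row $\psi$, and the main vertices of tiles that have entry $(i,d)$.

*Guards.* We add the following vertices, called *guards*.

- For each pair $(\varepsilon,\varepsilon')\in[q]^2\times[q]^2$, a vertex $r_{\varepsilon,\varepsilon'}\in A$. It is adjacent to $b_f$ for all tiles $f=(\cdot,\varepsilon,\cdot,\varepsilon')$, and to $a_e$ for all constraints $e$ with $(\varepsilon,\varepsilon')\in R_e$.
- For each column $\gamma$, a vertex $g_\gamma\in C$. It is adjacent to all tokens and to all main vertices with column $\gamma$.
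- For each token $c$, vertices $h_c^A\in A$ and $h_c^B\in B$. The vertex $h_c^A$ is adjacent to $c$, to all main vertices in $A$, and to the main vertices in $B$ that $c$ accepts. The vertex $h_c^B$ is defined in the same way with $A$ and $B$ exchanged.

*Tails and budget.* To each guard $z$ we attach a path $z\,z_1z_2z_3$ with three new vertices, called its *tail*. If $z\in A\cup B$, we put $z_1,z_3$ in $C$ and $z_2$ in $A$. If $z\in C$, we put $z_1,z_3$ in $A$ and $z_2$ in $C$. Exactly $\beta_0$ guards and tail vertices now lie in $C$. We further add $2\mu-\nu-\beta_0$ isolated edges, each with one end in $A$ and one in $C$.

We call the guards, the tail vertices, and the ends of the isolated edges *auxiliary*. There are $2\mu-\nu$ auxiliary vertices in $C$. Let $\alpha$ be the number of auxiliary vertices in $A\cup B$, and let $\kappa=2\mu+\alpha$. Then $|A|,|B|,|C|\le\kappa=O(m)$. If the auxiliary vertices form singleton parts, this budget leaves $2\mu$ further parts for $\mathcal P$ and $\nu$ further parts for $\mathcal Q$.

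**Claim 4.2.1.** *If the Array CSP instance is satisfiable, then for some census the graph has a $\kappa$-assembly.*

*Proof.* Fix a satisfying assignment. For each constraint $e$, choose entries $\varepsilon$ of $X_e$ and $\varepsilon'$ of $Y_e$ that satisfy it. Take a tile $f(e)=(\gamma,\varepsilon,\gamma',\varepsilon')$, where $\gamma$ and $\gamma'$ are the columns of $X_e$ and $Y_e$. For each cell $X[i]$, take a token $(\psi,i,X[i])$, where $\psi$ is the row of $X$. This is a census.

In both partitions, auxiliary vertices are singletons. The other $2\mu$ parts of $\mathcal P$ are the pairs $\{a_e,b_{f(e)}\}$ and $\{b_e,a_{f(e)}\}$. The first pair refers to the cell of $X_e$ given by $\varepsilon$, and the second to the cell of $Y_e$ given by $\varepsilon'$. The other $\nu$ parts of $\mathcal Q$ correspond to the cells. The part of a cell consists of its token and all pairs that refer to it.

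We check the edges between $A$ and $B$. The edges $a_eb_e$ and $a_{f(e)}b_{f(e)}$ run between the two pairs of $e$, and these pairs are complete to each other. If $r_{\varepsilon,\varepsilon'}$ is adjacent to $b_{f(e)}$, then it is adjacent to $a_e$ by the choice of $f(e)$. If $h_c^A$ is adjacent to a main vertex in $B$, then it is adjacent to the whole pair of that vertex, because it is adjacent to all main vertices in $A$. The argument for $h_c^B$ is symmetric.

We check the edges between $A\cup B$ and $C$. The main vertices in the part of a cell all have the same column, and its token accepts all of them. This handles the edges between $g_\gamma$ and main vertices, and the edges between a token and its two guards. All remaining edges between $A\cup B$ and $C$ join two singletons. ◁

**Claim 4.2.2.** *If for some census the graph has a $\kappa$-assembly $(\mathcal P,\mathcal Q)$, then the Array CSP instance is satisfiable.*

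*Proof.* We first show that auxiliary vertices are singletons in $\mathcal Q$, and hence also in $\mathcal P$. For each edge $uv$ between $A\cup B$ and $C$, validity gives $\mathcal Q(u)\subseteq N(v)$ and $\mathcal Q(v)\subseteq N(u)$. This settles the isolated edges. For a guard $z$ it gives
$$\mathcal Q(z_2)\subseteq N(z_3)=\{z_2\},\qquad \mathcal Q(z_1)\subseteq N(z)\cap N(z_2)=\{z_1\}.$$
Since $\mathcal Q(z)\subseteq N(z_1)=\{z,z_2\}$ and $\mathcal Q(z_3)\subseteq N(z_2)=\{z_1,z_3\}$, the vertices $z$ and $z_3$ are singletons as well.

It follows that the main vertices form at most $2\mu$ parts of $\mathcal P$. We have $\mathcal P(a_x)\subseteq N(b_x)$, and $a_x$ is the only main vertex of $A$ adjacent to $b_x$. So the $2\mu$ main vertices of $A$ lie in distinct parts, and the same holds for $B$. Each of these parts therefore consists of one vertex of $A$ and one of $B$.

Let $e$ be a constraint. The parts $\mathcal P(a_e)$ and $\mathcal P(b_e)$ are complete to each other. The partner of $a_e$ is thus adjacent to $b_e$, so it is $b_f$ for a tile $f$. Likewise, the partner of $b_e$ is $a_{f'}$ for a tile $f'$. These two partners are adjacent, so $f=f'$. We denote this tile by $f(e)=(\cdot,\varepsilon_e,\cdot,\varepsilon_e')$. The guard $r_{\varepsilon_e,\varepsilon'_e}$ is adjacent to $b_{f(e)}$, and hence to $a_e$. This means that
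$$(\varepsilon_e,\varepsilon'_e)\in R_e.\tag{2}$$

Next, the main vertices and tokens form at most $\nu$ parts of $\mathcal Q$. For a token $c$ we have $\mathcal Q(c)\subseteq N(h_c^A)\cap N(h_c^B)$. So this part contains no other token, and $c$ accepts all main vertices in it. As there are $\nu$ tokens, every main vertex lies in the part of a token.

If a main vertex $v$ has column $\gamma$, then $\mathcal Q(v)\subseteq N(g_\gamma)$. So all main vertices in $\mathcal Q(v)$ have column $\gamma$, and we say that the token in this part *serves* $\gamma$. Each token serves at most one column.

Fix a row $\psi$ and an index $i$. For a column $\gamma$, let $X=(\psi,\gamma)$, and let $e$ be the trivial constraint of $X[i]$. By (2), the entry $\varepsilon_e$ has index $i$. Hence the token whose part contains $\{a_e,b_{f(e)}\}$ has the form $(\psi,i,\cdot)$, and it serves $\gamma$. There are $s$ tokens of this form and $s$ columns, so each column $\gamma$ is served by exactly one of them. If that token is $(\psi,i,d)$, we assign the value $d$ to $X[i]$.

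Now let $e$ be any constraint, with $X_e=(\psi,\gamma)$ and $\varepsilon_e=(i,d)$. The token whose part contains $\{a_e,b_{f(e)}\}$ serves $\gamma$ and accepts both vertices, so it has the form $(\psi,i,d)$. Thus $X_e[i]=d$, that is, $\varepsilon_e$ is an entry of $X_e$. The same argument for $\{b_e,a_{f(e)}\}$ shows that $\varepsilon'_e$ is an entry of $Y_e$. By (2), the constraint $e$ is satisfied. ◁

Each graph can be constructed in polynomial time, so the lemma follows from the two claims. ∎

### 4.3 Forcing the Tree

An expression is free to choose its own unions. The next lemma removes this freedom while increasing the number of vertices by only a constant factor.

**Lemma 4.3.** *Given an instance $(F,A,B,C,\kappa)$ of Assembly, one can construct in polynomial time a graph $G$ with $O(\kappa)$ vertices and an integer $k$, such that $\mathrm{cw}(G)\le k$ if and only if $F$ has a $\kappa$-assembly.*

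*Proof.* Let $\lambda_0\ge800$ be a sufficiently large absolute constant. We set
$$\lambda=\max\{\kappa,\lambda_0\},\qquad p=30\lambda,\qquad k=2p+\kappa\le 2p+\lambda.$$

For each $W\in\{A,B,C\}$, we add to $F$ a set $\widehat W$ of $2p$ *padding vertices*, divided into *couples* $\{w_{i,0},w_{i,1}\}$ for $i\in[p]$. Let $W^+=W\cup\widehat W$. Each vertex of $W$ is adjacent to $w_{i,0}$ for all $i$, and to no other padding vertex.

The edges among padding vertices are determined by the following bits.

- For any two vertices of the same set $\widehat W$, one bit decides whether they are adjacent.
- For $i,j\in[p]$, one bit decides whether all or none of the edges between the $i$-th couple of $\widehat A$ and the $j$-th couple of $\widehat B$ are present.
- For $i,j\in[p]$, one bit decides whether all or none of the edges between the $i$-th *quadruple* and the $j$-th couple of $\widehat C$ are present. Here, the $i$-th quadruple is the union of the $i$-th couples of $\widehat A$ and $\widehat B$.

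For each $W$, we partition the padding vertices into *$W$-groups*. Each vertex of $\widehat W$ forms its own $W$-group. If $W\in\{A,B\}$, the remaining $W$-groups are the couples outside of $\widehat W$. If $W=C$, they are the quadruples. Every group has at most four vertices, and meets at most one couple of each of $\widehat A$, $\widehat B$, and $\widehat C$.

**Claim 4.3.1.** *In polynomial time, the bits can be chosen so that the following hold for every $W$.*

- **(P1)** *If $u$ and $v$ lie in different $W$-groups, then some vertex $w_{i,1}\in\widehat W$ belongs to $N(u)\setminus N(v)$.*
- **(P2)** *If $u_1,v_1,\dots,u_{20},v_{20}$ lie in $40$ different $W$-groups, then fewer than $\lambda$ vertices of $\widehat W$ lie outside of $\bigcup_{j}\bigl(N(u_j)\setminus N(v_j)\bigr)$.*
- **(P3)** *For every $z\in W^+$, at least $p/3$ couples of $\widehat W$ contain exactly one neighbor of $z$.*

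*Proof.* Property (P3) holds by construction for $z\in W$. For the rest, first choose the bits independently and uniformly at random. There are $O(p^{40})$ requirements, each of which names at most $40$ vertices. Fix one of them, and disregard the couples of $\widehat W$ that contain a named vertex. For each remaining vertex of $\widehat W$, its adjacencies to different named vertices are decided by different bits.

Let $S$ be the number of vertices or couples counted by the requirement among the remaining couples. It is a sum of at most $p$ variables with values in $[0,2]$, one for each couple. These variables depend on disjoint sets of at most $80$ bits each. The mean of $S$ is at least $(p-2)/4$ for (P1), at most $2p(3/4)^{20}<p/150$ for (P2), and $(p-1)/2$ for (P3). Since $p$ is large and $\lambda=p/30$, the requirement can fail only if $|S-\mathbb ES|\ge p/50$.

Expand $\mathbb E(S-\mathbb ES)^{82}$ in terms of the centered variables. Every term in which some variable occurs exactly once vanishes, so this moment is $O(p^{41})$. By Markov's inequality, the requirement fails with probability $O(p^{-41})$. If $\lambda_0$ is large enough, all requirements therefore hold simultaneously with positive probability.

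This calculation only uses that any $80\cdot82$ of the bits are independent. For every constant $c$, a sample space of $N$ uniform and $c$-wise independent bits can be constructed in time $N^{O(c)}$ [1]. We try all points of such a space and test the requirements for each. ◁

Let $G$ be the resulting graph. It has at most $3\kappa+6p=O(\kappa)$ vertices, and it contains $F$ as an induced subgraph.

Suppose that $F$ has a $\kappa$-assembly $(\mathcal P,\mathcal Q)$. Each set $W^+$ has at most $k$ vertices, so $G[W^+]$ has a derivation of width at most $k$ in which all parts are singletons. We unite $A^+$ and $B^+$, using the parts of $\mathcal P$ and the $2p$ couples of $\widehat A\cup\widehat B$. We then unite the result with $C^+$, using the parts of $\mathcal Q$, the $p$ quadruples, and the $p$ couples of $\widehat C$. Every edge between two different sets $W^+$ either belongs to $F$ or joins two padding vertices. Both partitions are therefore valid, and $\mathrm{cw}(G)\le k$.

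For the converse, fix a derivation of $G$ of width at most $k$. A padding vertex $u\in V_t$ is *$W$-pure at $t$* if all padding vertices of $\mathcal P_t(u)$ belong to the $W$-group of $u$.

**Claim 4.3.2.** *Let $r$ be a child of $t$ with $|\widehat W\setminus V_r|\ge\lambda$. Then all but at most $\lambda$ padding vertices of $V_r$ are $W$-pure at $t$.*

*Proof.* Call an ordered pair $(u,v)$ of padding vertices *bad* if $u\in V_r$, $v\in\mathcal P_t(u)$, and the two lie in different $W$-groups. By Observation 2.3, a bad pair satisfies $N(u)\setminus N(v)\subseteq V_r$.

Take a maximal family of bad pairs in which no $W$-group is used twice. By (P2), it has fewer than $20$ pairs. Let $Z$ be the union of the groups it uses. Then $|Z|\le160$, and by maximality every bad pair has a vertex in $Z$.

If a padding vertex of $V_r\setminus Z$ is not $W$-pure, then its part meets $Z$. There are at most $160$ such parts. In each of them, the padding vertices of $V_r\setminus Z$ belong to a single $W$-group, since otherwise two of them would form a bad pair avoiding $Z$. So at most $160+4\cdot160\le\lambda$ padding vertices of $V_r$ are not $W$-pure. ◁

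For each $W$, let $t_W$ be a lowest node with $|\widehat W\setminus V_{t_W}|<\lambda$. It is an internal node.

**Claim 4.3.3.** *The sets $V_{t_A}$, $V_{t_B}$, and $V_{t_C}$ are pairwise disjoint.*

*Proof.* Let $t=t_W$, and let $x$ be the number of padding vertices in $V_t\setminus\widehat W$. Then $V_t$ meets at least $2p-\lambda+x/4$ different $W$-groups. Claim 4.3.2 applies to both children of $t$, so all but at most $2\lambda$ of these groups contain a vertex that is $W$-pure at $t$. Pure vertices of different groups lie in different parts. Hence
$$2p-3\lambda+x/4\le|\mathcal P_t|\le2p+\lambda,$$
and so $x\le16\lambda<2p-\lambda$. Thus $V_t$ does not contain $V_{t_U}$ for any $U\ne W$. As the vertex sets of two nodes are either nested or disjoint, the claim follows. ◁

**Claim 4.3.4.** *Let $t$ have children $r$ and $r'$, and let $U\neq W$ be such that $V_{t_U}\subseteq V_r$ and $V_{t_W}\subseteq V_{r'}$. Then $U^+\subseteq V_r$.*

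*Proof.* Call a couple of $\widehat U$ *good* if it lies in $V_r$ and both of its vertices are $W$-pure at $t$. Call a couple of $\widehat W$ *good* if it lies in $V_{r'}$ and both of its vertices are $U$-pure at $t$. The set $V_r$ misses fewer than $\lambda$ vertices of $\widehat U$ and at least $\lambda$ vertices of $\widehat W$. By Claim 4.3.2, $\widehat U$ has at least $p-2\lambda$ good couples, and by symmetry so does $\widehat W$. By purity, no part of $\mathcal P_t$ meets two good couples.

Suppose that some $z\in U^+$ lies outside of $V_r$. By (P3), at least $p/3-2\lambda$ good couples of $\widehat U$ contain exactly one neighbor of $z$. By Observation 2.3, each of them meets two parts of $\mathcal P_t$. Therefore
$$|\mathcal P_t|\ge2(p-2\lambda)+p/3-2\lambda=2p+4\lambda>k,$$
a contradiction. ◁

Let $t_2$ be the lowest common ancestor of $t_A$, $t_B$, and $t_C$. By Claim 4.3.3, we can write $\{A,B,C\}=\{I,J,L\}$ so that $t_I$ and $t_J$ lie in the subtree of one child of $t_2$, and $t_L$ lies in the subtree of the other. Let $t_1$ be the lowest common ancestor of $t_I$ and $t_J$.

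By Claim 4.3.4, the vertex sets of the two children of $t_1$ contain $I^+$ and $J^+$, respectively. Likewise, the vertex set of the child of $t_2$ on the side of $t_L$ contains $L^+$. These three vertex sets are disjoint, and $I^+\cup J^+\cup L^+=V(G)$, so all three containments are equalities. In particular, $t_2$ is the root and $t_1$ is one of its children.

We can now count parts exactly, using the following fact.

> (∗) Let $r$ be a child of $t$ with $V_r\cap\widehat W=\emptyset$, and let $u\in V_r$ be a padding vertex. Then $\mathcal P_t(u)$ is contained in the $W$-group of $u$.

Indeed, by Observation 2.3 every $v\in\mathcal P_t(u)$ satisfies $N(u)\cap\widehat W\subseteq N(v)$. By (P1), this excludes padding vertices of other $W$-groups. It also excludes vertices of $F$, because $u$ has a neighbor $w_{i,1}\in\widehat W$ by (P1), and no vertex of $F$ has such a neighbor.

Apply (∗) at the root, with $W=L$ for the child $t_1$ and with $W=I$ for the other child. It shows that no part of $\mathcal P_{t_2}$ contains both a padding vertex and a vertex of $F$. It also shows that each $L$-group outside of $\widehat L$ contains a part, and that at least $p$ further parts meet $\widehat L$. If $L\ne C$, there are $2p$ such groups, which gives $3p>k$ parts. Hence $L=C$, and at least $2p$ parts of $\mathcal P_{t_2}$ consist of padding vertices.

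The children of $t_1$ therefore have the vertex sets $A^+$ and $B^+$. By (∗), each part of $\mathcal P_{t_1}$ that contains a padding vertex lies within one couple. So at least $2p$ parts of $\mathcal P_{t_1}$ consist of padding vertices.

The remaining parts of $\mathcal P_{t_1}$ and of $\mathcal P_{t_2}$ partition $A\cup B$ and $V(F)$, respectively, into at most $k-2p=\kappa$ parts. These two partitions are nested and valid, so they form a $\kappa$-assembly of $F$. ∎

### 4.4 The Lower Bound

Applying Lemmas 4.1, 4.2, and 4.3 in turn gives the following theorem.

**Theorem 4.4.** *Let $\Pi$ be a problem in $\mathsf{NLIN}$. Given an input of $m$ words, one can construct in deterministic time $2^{o(m)}$ a list of instances of Clique-Width, each with $O(m)$ vertices, that contains a yes-instance if and only if the input is a yes-instance of $\Pi$. The same holds for instances of Array CSP of size at most $m$.*

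**Corollary 4.5.**

1. *If Clique-Width can be solved in time $2^{O(n)}$, then every problem in $\mathsf{NLIN}$ can be solved in time $2^{O(m)}$. So can binary constraint satisfaction with $m$ constraints over a domain of size $m^{1/10}$.*
2. *Under the NLIN Hypothesis, Clique-Width cannot be solved in time $2^{o(n\log n)}$. In particular, it cannot be solved in time $2^{O(n)}\cdot n^{o(k)}$.*
3. *Let $g(n)=\omega(n/\log n)$ be computable in time polynomial in $n$. Under the NLIN Hypothesis, Clique-Width restricted to instances with $k\le g(n)$ cannot be solved in time $2^{O(n)}$.*

*Proof.* For the first two statements, run the assumed algorithm on every instance produced by Theorem 4.4, and recall that $k\le n$.

For the third, let $(G,k)$ be any instance with $n_0$ vertices. Let $n\ge n_0$ be the least integer with $g(n)\ge n_0$. For every $\delta>0$ and all sufficiently large $n_0$, we have $g(\lceil\delta n_0\log n_0\rceil)\ge n_0$. Hence $n=o(n_0\log n_0)$. Adding $n-n_0$ isolated vertices to $G$ does not change its clique-width, and afterwards $k\le g(n)$. A $2^{O(n)}$ time algorithm for such instances would decide $(G,k)$ in time $2^{o(n_0\log n_0)}$, contrary to the second statement. ∎

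## 5 Conclusion

We showed that clique-width can be computed in time $2^n\cdot n^{O(\mathrm{cw})}$, which is single-exponential up to width $O(n/\log n)$. Under the NLIN Hypothesis, this range cannot be extended. To exclude a $2^{O(n)}$ time algorithm for all graphs, the weaker assumption that some problem in $\mathsf{NLIN}$ has no $2^{O(m)}$ time algorithm suffices. Under this assumption clique-width differs from NLC-width, although the two measures are always within a factor of two of each other.

It would be interesting to obtain the lower bound from other assumptions. Is there a reduction from Subgraph Isomorphism on dense graphs that increases the number of vertices only linearly? Our construction verifies linearly many constraints, and the relationship between sparse and dense constraint systems is not well understood; see [5, 14].

The graphs produced by our reduction are dense. We therefore also ask whether clique-width can be computed in time $2^{O(n)}$ on graphs of bounded degree, where it may still be linear in $n$.
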